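\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{operation}{Operation}

\newcommand{\MN}{\operatorname{MN}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Morse forms and branched surfaces: the Morse--Novikov number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Morse--Novikov number of a knot or link is computable. More generally, for an irreducible 3--manifold with no non-separating torus, the least number of zeros of a closed 1--form in a cohomology class is constant on each cone of a finite rational subdivision, and an algorithm finds the cones and the values.
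\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected orientable 3--manifold whose boundary is empty or a union of tori. A \emph{Morse form} on $M$ is a closed 1--form with non-degenerate zeros whose restriction to $\partial M$ is nowhere zero. We call a class $\xi\in H^1(M;\R)$ \emph{admissible} if it is non-zero and restricts to a non-zero class on every boundary torus. Every admissible class contains Morse forms, and the least number of zeros of such a form is the \emph{Morse--Novikov number} $\MN(\xi)$. Finding this number is the basic problem of the theory begun by Novikov \cite{No}. For the zero class on a closed manifold the corresponding number is $2g+2$, where $g$ is the Heegaard genus, and $g$ can be computed by the work of Johannson \cite{Jo} and Li \cite{L2}. Much less is known for the other classes. Thurston \cite{Th} showed that those with $\MN(\xi)=0$ form finitely many open rational cones. Baker and Manjarrez-Guti\'errez \cite{BM1} showed that $\MN$, which they study as a handle number, is bounded and upper semicontinuous. Our main result describes the whole function and computes it.

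\begin{theorem}\label{main}
Suppose $M$ is irreducible and every torus in $M$ separates. Then the admissible classes can be partitioned into finitely many relatively open rational polyhedral cones, on each of which $\MN$ is constant. There is an algorithm that takes a triangulation of $M$ and finds the cones and the values of $\MN$ on them.
\end{theorem}

The hypotheses hold for all hyperbolic manifolds of finite volume and for the exteriors of all non-split links in $S^3$. Separating essential tori are allowed. We do not treat manifolds with non-separating tori, because a Dehn twist along such a torus can move cohomology classes.

Pajitnov, Rudolph and Weber \cite{PRW} defined the Morse--Novikov number $\MN(L)$ of an oriented link $L\subset S^3$. It is $\MN(\xi)$ for the class that takes the value $1$ on each meridian, and it vanishes exactly when $L$ is fibered. There are lower bounds from Novikov homology \cite{PRW,GP} and an upper bound from the tunnel number \cite{Pa}, and Baker \cite{Ba} proved additivity under connected sum. As far as we know, no algorithm to compute it has been given, even for hyperbolic knots.

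\begin{corollary}\label{Clink}
There is an algorithm to compute the Morse--Novikov number of any oriented knot or link in $S^3$.
\end{corollary}

The difficulty is that a bound on the number of zeros gives no bound on the genus of the level surfaces. A knot may have incompressible Seifert surfaces of arbitrarily large genus, and one of minimal genus need not realize its Morse--Novikov number \cite{BM2}. So one cannot simply list the surfaces and examine them.

We take our plan from Li's proof of the generalized Waldhausen conjecture \cite{L1}. Li carries all the surfaces in question by finitely many branched surfaces, and then splits these into a better finite collection. The obstacles to finiteness come from measured laminations of Euler characteristic zero, and he removes them by isotopies such as Dehn twists along tori. We follow the same scheme, but the goal of our splitting is a transverse orientation. A positive system of weights on a transversely oriented branched surface $B$ defines a measured lamination and a cohomology class, and these classes fill a rational cone $C(B)$. Each class in $C(B)$ contains a Morse form whose number of zeros is the handle number $h(\Gamma_B)$ of the sutured manifold $\Gamma_B$ complementary to $B$. The core of the paper is the following theorem, whose terms are defined in sections~\ref{Spre} and~\ref{Sforms}.

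\begin{theorem}\label{T2}
Let $M$ be as in Theorem~\ref{main}. One can construct a finite collection of oriented branched surfaces in $M$ such that
\begin{enumerate}
\item the complement $\Gamma_B$ of each $B$ in the collection is essential,
\item for each admissible integral class $\xi$, some $B$ in the collection has $\xi\in C(B)$ and $h(\Gamma_B)=\MN(\xi)$.
\end{enumerate}
\end{theorem}

Here is an outline. Put an optimal level surface in normal form and consider the product regions between its parallel sheets. A region with oppositely oriented ends has bounded topology, for a homological reason. A region of large genus with coherently oriented ends can be collapsed without changing the handle number (section~\ref{Sprod}). So it is enough to split along a surface of bounded topology (section~\ref{Ssplit}). There may still be infinitely many such splittings, but they fall into finitely many classes under twisting (section~\ref{Stwist}). Li finds the tori to twist along by a compactness argument. We find them in a JSJ decomposition, which makes the process effective. Handle numbers are computed in section~\ref{Shandle}.

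Several ingredients have precedents. Oriented branched surfaces and their cones were used by Oertel \cite{Oe} to study the Thurston norm. The reduction to incompressible level surfaces and our way of counting handles come from \cite{MG,Ba,BM1}. Lemma~\ref{Lprod} is a special case of a theorem of Baker and Manjarrez-Guti\'errez on product annuli \cite{BM3}; we include a short direct proof. Finiteness of surfaces up to twisting goes back to Haken and Johannson, see \cite{Jo,Ma}. The use of $I$--bundles in section~\ref{Shandle} is modeled on Schleimer's work on the disjoint curve property \cite{Sch}.

\section{Sutured manifolds, almost normal surfaces and branched surfaces}\label{Spre}

\begin{notation}
All 3--manifolds are compact and orientable. We write $\eta(A)$ for a closed regular neighborhood of $A$, and $M|F$ for $M$ cut open along a surface $F$. A quantity is \emph{bounded} if it is at most a number that can be computed from the given data. A surface has \emph{bounded topology} if its number of components, its genus and its number of boundary curves are bounded. We use without comment the standard algorithms of normal surface theory that test incompressibility and irreducibility and that recognize compression bodies and products, see \cite{Ma}.
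\end{notation}

\subsection{Handle numbers}

A \emph{sutured manifold} is a 3--manifold $X$ with a decomposition $\partial X=R_-\cup\gamma\cup R_+$. Here $\gamma$ is a union of disjoint annuli, the \emph{sutures}, each of which joins $R_-$ to $R_+$. We call $X$ \emph{essential} if it is irreducible, $R_\pm$ are incompressible, and every component of $X$ meets both $R_-$ and $R_+$.

A Morse function on $X$ is a map $f:X\to[0,1]$ with $f^{-1}(0)=R_-$ and $f^{-1}(1)=R_+$, such that the critical points of $f$ are non-degenerate and interior, and $f|_\gamma$ has none. If $f$ has $m_i$ critical points of index $i$, put $\nu(f)=m_1+m_2-m_0-m_3$. The \emph{handle number} $h(X)$ is the least value of $\nu(f)$. It is additive over components.

Suppose $X$ is connected. Reordering the handles, and cancelling surplus 0-- and 3--handles, does not change $\nu$. It produces a Heegaard splitting $X=V\cup_SW$ into compression bodies with $\partial_-V=R_-$ and $\partial_-W=R_+$, and
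\begin{equation}\label{Enu}
\nu(f)=\nu(V)+\nu(W),\qquad\text{where}\quad \nu(C)=\tfrac12\bigl(\chi(\partial_-C)-\chi(\partial_+C)\bigr).
\end{equation}
Conversely, every such splitting comes from a Morse function. If each component of $X$ meets both $R_-$ and $R_+$, then $h(X)$ is realized by a function with no critical points of index $0$ or $3$. In that case $h(X)$ is the least number of critical points.

Two inequalities follow by extending and by stacking Morse functions. First, $h$ does not increase when a product $P\times I$ is glued to the sutures along vertical annuli or rectangles. Second, if closed components of $R_+(X_1)$ are glued to components of $R_-(X_2)$, then the result has handle number at most $h(X_1)+h(X_2)$.

\subsection{Level surfaces}

Let $\xi$ be an admissible integral class. A \emph{level surface} for $\xi$ is a properly embedded, transversely oriented surface $F$ dual to $\xi$ that meets each boundary torus in coherently oriented essential curves. Then $M|F$ is a sutured manifold, with the transverse orientation pointing inwards along $R_-$.

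\begin{lemma}\label{Llevel}
Every level surface $F$ for $\xi$ satisfies $\MN(\xi)\le h(M|F)$. If $M$ is irreducible, then there is a level surface $F$ such that $M|F$ is essential and $h(M|F)=\MN(\xi)$.
\end{lemma}

\begin{proof}
The following operations change neither the class of $F$ nor $\partial F$, and they do not increase $h(M|F)$.

\begin{operation}\label{o1}
If a component $X_0$ of $M|F$ misses $R_-$ or misses $R_+$, delete $\partial X_0$ from $F$. The handle number does not increase, by the stacking inequality.
\end{operation}

\begin{operation}\label{o2}
Suppose $F$ is compressible and has no sphere component. Say $R_+$ is compressible in $X=M|F$. Take an optimal Heegaard splitting of the relevant component. By \cite[Lemma 1.1]{CG}, some compressing disk $D$ for $R_+$ meets the Heegaard surface in a single circle. Cutting along $D$ and using \eqref{Enu} gives $h(X|D)\le h(X)-1$. Compress $F$ along $D$ to get $F'$. Then $M|F'$ is $X|D$ stacked on the cobordism from $F'$ to $F$, which has one handle. So $h(M|F')\le h(X)$.
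\end{operation}

Any sequence of these operations terminates. Indeed, they lower $\sum(2-\chi(F_i))^2$, summed over the components of $F$, or else keep this sum and lower the number of components.

Apply Operation~\ref{o1} until it no longer applies. Then $M|F$ has a Morse function with exactly $h(M|F)$ critical points, and this function glues up to a Morse form in the class $\xi$. This proves the inequality. We also note that now no component of $F$ lies in a ball whose boundary misses $F$, since an innermost such component would be the whole boundary of a component of $M|F$. So if $M$ is irreducible, then $M|F$ is irreducible and $F$ contains no sphere.

A Morse form in the class $\xi$ is the differential of a map to the circle. A regular level $F$ of an optimal form has $h(M|F)\le\MN(\xi)$. Applying both operations to $F$ for as long as possible gives the second statement.
\end{proof}

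\subsection{Almost normal surfaces}

A Heegaard splitting is \emph{strongly irreducible} if both sides have compressing disks, and each such disk on one side meets each such disk on the other. A closed surface in a triangulated manifold is \emph{almost normal} if it is made of normal disks and at most one other piece. That piece is an octagon, or two normal disks joined by an unknotted tube. The next theorem combines untelescoping \cite{ST} with the theorem of Rubinstein and Stocking \cite{St}. See \cite[Theorems 3.4 and 4.2]{La} for this form of it.

\begin{theorem}\label{Tthin}
Let $X$ be a connected essential sutured manifold with no sutures, and suppose $X$ is not a product. There are disjoint closed surfaces
$$R_-=F_0,\ S_1,\ F_1,\ \dots,\ S_n,\ F_n=R_+,$$
in this order, with the following properties.
\begin{enumerate}
\item The regions between $S_i$ and $F_{i-1}$, and between $S_i$ and $F_i$, are unions of compression bodies with $\partial_+=S_i$. Neither is a product.
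\item Each $F_i$ is incompressible and contains no sphere. Each component of $S_i$ is either a strongly irreducible Heegaard surface, or the middle surface of a product.
\item The sum of $\nu(C)$ over all these compression bodies is $h(X)$.
\end{enumerate}
For any triangulation of $X$, these surfaces can be isotoped so that $F_1,\dots,F_{n-1}$ are normal and $S_1,\dots,S_n$ are almost normal. Likewise, a single strongly irreducible Heegaard surface in an irreducible manifold with non-empty incompressible boundary can be made almost normal.
\end{theorem}

None of these compression bodies is a ball or a solid torus, since each lies in a manifold with non-empty incompressible boundary and no boundary spheres. So $\nu(C)\ge1$ unless $C$ is a product. It follows that $n$, and the topology of all the $F_i$ and $S_i$, are bounded in terms of $h(X)$ and $\partial X$.

\subsection{Branched surfaces}

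Our branched surfaces are properly embedded and generic, so the branch locus is a union of immersed curves and arcs with transverse double points. A branched surface $B$ has a neighborhood $N(B)$ fibered by intervals, with projection $\pi:N(B)\to B$. Its frontier consists of the horizontal boundary $\partial_hN(B)$ and the vertical boundary $\partial_vN(B)$. A surface in $N(B)$ is \emph{fully carried} by $B$ if it is transverse to the fibers and meets all of them.

From now on, except in the proof of Corollary~\ref{Clink}, $M$ satisfies the hypotheses of Theorem~\ref{main}. We give $M$ a triangulation with one vertex on each boundary torus. Such a triangulation is obtained from any other by layering and folding tetrahedra on the boundary. By identifying normal disks of the same type, as in Floyd and Oertel \cite{FO}, we construct a finite set $\mathcal B_0$ of branched surfaces that fully carry all normal surfaces.

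An essential normal curve in a one-vertex torus is normally isotopic to a straight line. Hence, if a normal level surface $F$ is carried by $B\in\mathcal B_0$ in this way, then \emph{each fiber of $N(B)$ in $\partial M$ crosses $F$ always in the same direction}.

\section{Measured laminations and Morse forms}\label{Sforms}

\begin{definition}
A branched surface $B$ is \emph{oriented} if the fibers of $N(B)$ are consistently oriented and, in addition, each component of $\overline{\partial M-N(B)}$ is a product rectangle or annulus running from the positive side of $N(B)$ to the negative side. Then $\Gamma_B=\overline{M-N(B)}$ is a sutured manifold. Its surfaces $R_\pm$ make up $\partial_hN(B)$. Its sutures are made of $\partial_vN(B)$ and the products in $\partial M$.
\end{definition}

A positive solution $w$ of the branch equations defines a measured lamination fully carried by $B$. It also defines a class $[w]\in H^1(M;\R)$, whose value on a loop is the signed sum of the weights of the sectors that the loop crosses. Let $C(B)$ be the set of these classes. The branch equations and the map $w\mapsto[w]$ have integer coefficients. So $C(B)$ is a computable, relatively open, rational polyhedral cone, possibly empty.

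\begin{lemma}\label{Lform}
Let $B$ be a non-empty oriented branched surface with $\Gamma_B$ essential. Then every $\xi\in C(B)$ is admissible and satisfies $\MN(\xi)\le h(\Gamma_B)$.
\end{lemma}

\begin{proof}
Let $\xi=[w]$, and choose $\epsilon>0$ smaller than all the weights. Give $N(B)$ a horizontal measured foliation in which the fibers over a sector of weight $w_i$ have length $w_i-\epsilon$, and the fibers of $\partial_vN(B)$ have length $\epsilon$. This is possible because a branch equation $w_i=w_j+w_l$ can be written as
$$w_i-\epsilon=(w_j-\epsilon)+\epsilon+(w_l-\epsilon).$$
The foliation is defined by a non-singular closed form that is positive on the fibers.

On $\Gamma_B$ take the form $\epsilon\,df$, where $f$ has $h(\Gamma_B)$ critical points, all of index $1$ or $2$. The two forms fit together to give a Morse form $\omega$ on $M$. A loop that crosses a sector picks up $w_i-\epsilon$ in $N(B)$, and $\epsilon$ in passing to and from the level $f=1/2$. So $\omega$ represents $\xi$. Since $\omega$ is non-singular on $\partial M$, the class $\xi$ is non-zero on every boundary torus. If $M$ is closed, then $\xi\neq0$ because $\omega$ has no zero of index $0$.
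\end{proof}

The following bound is also proved, differently, in \cite{BM1}.

\begin{lemma}\label{Lbound}
One can compute a number $k$ such that $\MN(\xi)\le k$ for all admissible integral classes $\xi$.
\end{lemma}

\begin{proof}
An integral simplicial cocycle representing $\xi$ defines a map $M\to\R/\Z$ that is affine on each simplex. The preimage $F$ of $1/2$ is a normal level surface, and each edge crosses it always in the same direction. So $F$ is fully carried by a member $B$ of $\mathcal B_0$ that can be oriented compatibly with $F$, and $M|F$ is obtained from $\Gamma_B$ by adding products. By Lemma~\ref{Llevel}, $\MN(\xi)\le h(M|F)\le h(\Gamma_B)$. There are finitely many such oriented $B$, and any handle decomposition of $\Gamma_B$ bounds $h(\Gamma_B)$.
\end{proof}

\section{Product regions of large genus}\label{Sprod}

In this section $\Gamma$ is a sutured manifold, and $P$ is an orientable surface whose components all have positive genus. We let $X=\Gamma\cup(P\times I)$ be obtained by gluing $\partial P\times I$ to all the sutures of $\Gamma$. So $X$ has no sutures.

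\begin{lemma}\label{Less}
$X$ is essential if and only if $\Gamma$ is essential. Moreover, $R_\pm(\Gamma)$ is $\pi_1$--injective in $R_\pm(X)$.
\end{lemma}

\begin{proof}
The last statement holds because no component of $P$ is a disk. If $X$ is essential, it follows that $R_\pm(\Gamma)$ is incompressible. Also $\Gamma$ is irreducible, since a ball in the interior of $X$ cannot contain a component of $P\times I$. A component of $\Gamma$ either has a suture or is a component of $X$, so it meets both $R_-$ and $R_+$.

Conversely, let $\Gamma$ be essential. A component of $\Gamma$ with a compressible suture is $D^2\times I$, and we absorb such components into $P\times I$. The remaining sutures are incompressible annuli in $X$. A sphere, or a disk with boundary in $R_\pm(X)$, meets them in trivial circles and in arcs with both ends on the same boundary circle. An innermost circle and outermost arc argument removes these, so $X$ is essential.
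\end{proof}

\begin{lemma}\label{Lprod}
Suppose $\Gamma$ is essential, $h(X)\le k$, and every component of $P$ has genus greater than $k$. Then $h(\Gamma)=h(X)$.
\end{lemma}

\begin{proof}
We know that $h(X)\le h(\Gamma)$. For the converse we may assume that $X$ is connected and, as above, that the sutures of $\Gamma$ are incompressible. If $X$ is a product, then these annuli are vertical by \cite{Wa}, and $\Gamma$ is a product too. So suppose $X$ is not a product.

Triangulate $P$, and divide each prism of $P\times I$ into tetrahedra without adding vertices. Extend this to a triangulation of $X$, and put the surfaces of Theorem~\ref{Tthin} in normal and almost normal form. They are closed, so they miss the edges in $P\times\partial I$. In a tetrahedron of $P\times I$ only one type of normal disk misses these edges, and no octagon does. So the surfaces meet each component $P_j\times I$ in parallel copies of $P_j$, except that adjacent copies belonging to one $S_i$ may be joined by a tube. We also count $P_j\times0$ and $P_j\times1$ as copies.

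Consider the region between two adjacent copies. After removing a neighborhood of the tube, if there is one, it is a product $P'\times I$ inside one compression body $C$, where $P'$ has genus $p>k$. Suppose both ends of this product lie in $\partial_+C$, or both lie in $\partial_-C$. The differences between the two ends of the loops in $P'$ then span a subgroup of rank at least $2p$ in the kernel of $H_1(\partial_\pm C)\to H_1(C)$. For $\partial_-C$ this kernel is zero. For $\partial_+C$ its rank is the genus of $\partial_+C$ minus the total genus of $\partial_-C$, which is at most $\nu(C)+1\le k+1<2p$. Both cases are impossible.

So there are no tubes in $P\times I$, and each compression body $C$ meets $P\times I$ in products running from $\partial_-C$ to $\partial_+C$. The frontier of these products consists of incompressible spanning annuli. Such annuli miss some complete system of compressing disks for $C$, and they are vertical in the product obtained by cutting along the disks. The disks lie in $C\cap\Gamma$. Hence $C\cap\Gamma$ is a union of compression bodies, built from the same handles as $C$. Stacking them in order gives a Morse function on $\Gamma$ with $\nu=h(X)$.
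\end{proof}

\section{Incompressible surfaces and twists}\label{Stwist}

By a \emph{twist} of a 3--manifold we mean a homeomorphism supported in a Seifert fibered submanifold that has non-empty boundary and lies in the interior. A Dehn twist along a torus is an example.

\begin{lemma}\label{Lhom}
Every twist of $M$ acts trivially on $H^1(M;\R)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the Seifert fibered submanifold. Its boundary tori separate $M$, so $H_1(M;\R)$ is generated by loops in $\Sigma$ and loops outside $\Sigma$. A two-sided non-separating curve in the base of $\Sigma$ would give a non-separating torus. So the base is a punctured sphere or a punctured projective plane, and $H_1(\Sigma;\R)$ is generated by $\partial\Sigma$. Hence $H_1(M;\R)$ is generated by loops that the twist fixes.
\end{proof}

\begin{proposition}\label{Ptwist}
Let $N$ be a triangulated, connected, irreducible 3--manifold which is neither a closed Seifert fiber space nor a torus bundle. Let $c\subset\partial N$ be a closed 1--manifold, possibly empty, and let $n$ be an integer. One can construct a finite set $\mathcal S$ of surfaces with the following property. Suppose $S$ is a two-sided incompressible surface with $\partial S=c$, having no sphere component, at most $n$ components, and genus at most $n$. Then $S$ is taken to a member of $\mathcal S$ by a composition of twists and an isotopy fixing $\partial N$.
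\end{proposition}

\begin{proof}
Give $\partial N$ a boundary pattern transverse to $c$ whose faces are disks, each meeting $c$ in at most one arc. We use two results of Haken's theory, in the form given in \cite[sections 6.3 and 6.4]{Ma}.

First, the JSJ system of $N$ with this pattern can be constructed. Since the faces are disks, it is a union $\mathbf T$ of tori. Each piece is either Seifert fibered with boundary in $\mathbf T$, or \emph{simple}, meaning that it contains no essential torus and no essential annulus disjoint from the pattern. Fibrations of the pieces on the two sides of a torus of $\mathbf T$ never agree on that torus.

Second, in a simple piece there are only finitely many two-sided essential surfaces with bounded topology and bounded intersection with the pattern, up to isotopy preserving the pattern, and they can be listed. Here we allow tori parallel to $\mathbf T$. This is stated in \cite{Ma} for connected surfaces. For a disconnected surface, put each component in its listed position and remove the intersections by exchanges across product regions \cite[Proposition 5.4]{Wa}. The total weight does not change.

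Isotope $S$, fixing $c$, to meet $\mathbf T$ in as few curves as possible. These curves are essential in $S$ and in $\mathbf T$, and $S$ meets each piece in an essential surface. In a Seifert piece that surface is isotopic to a vertical or a horizontal one.

\emph{The number of curves is bounded.} An annulus of $S|\mathbf T$ with both ends on $\mathbf T$ lies in a Seifert piece, and it is vertical in some fibration of that piece. Two such annuli cannot be adjacent across $\mathbf T$, since the fibrations would then agree. So each parallelism class of curves in $S$ contains at most two curves of $S\cap\mathbf T$. It follows that $S$ meets each piece in a surface of bounded topology.

\emph{The slopes lie in a finite computable set.} For a torus adjacent to a simple piece, this follows from the list for that piece. In a Seifert piece, each horizontal component with $\chi<0$ meets a regular fiber at most $6|\chi|$ times, and each horizontal annulus meets it at most twice. So on a torus between two Seifert pieces, the slope of $S$ has bounded intersection number with two distinct fiber slopes. This leaves finitely many slopes.

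Thicken $\mathbf T$ to a union of collars. By the above, we may assume that $S$ meets the boundary of the collars in one of finitely many listed curve systems, and that it crosses the collars in spanning annuli. We may also assume that $S$ meets each simple piece in a listed surface. It remains to treat the Seifert pieces and the collars, with their boundary curves fixed.

Suppose $S$ is vertical in a Seifert piece. It lies over a bounded number of arcs and curves in the base, and the endpoints of the arcs are prescribed. By the classification of surfaces, we can list such systems up to homeomorphisms of the base that fix a neighborhood of the boundary and of the cone points. These homeomorphisms lift to twists.

Suppose $S$ is horizontal in a Seifert piece. Its degree $d$ is determined by its boundary. Cut the piece into fibered solid tori along vertical annuli $A_j$. Then $S\cap A_j$ consists of $d$ spanning arcs with given endpoints, so it is determined by a twisting number $t_j\in\Z$. The surface meets each solid torus in meridian disks, and this imposes one linear equation on the $t_j$ for each solid torus. Conversely, a solution determines the surface. If $t$ and $t'$ are solutions that are congruent modulo $d$, give each $A_j$ a total of $(t'_j-t_j)/d$ full turns. The resulting map takes meridians to meridians, so it extends over the solid tori to a twist taking one surface to the other. Thus it is enough to list one solution in each residue class that contains a solution.

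Finally, in a collar there are finitely many systems of spanning annuli with given boundary, up to Dehn twists along its middle torus. Let $\mathcal S$ consist of all the surfaces assembled from these lists.
\end{proof}

\section{Computing handle numbers}\label{Shandle}

The aim of this section is Proposition~\ref{Phandle}. It is a version for sutured manifolds of Johannson's algorithm for the Heegaard genus \cite{Jo}. We prove it because we must keep $R_-$ and $R_+$ on opposite sides of the splitting. A \emph{meridian} of a compression body $W$ is an essential simple closed curve in $\partial_+W$ that is null-homotopic in $W$. By Dehn's lemma it bounds a disk.

\begin{lemma}\label{Lbundle}
Let $W$ be a compression body, and let $J\subset W$ be an $I$--bundle whose horizontal boundary lies in $\partial_+W$ and whose frontier is its vertical boundary. Let $P$ be a compact connected subsurface of the horizontal boundary. If a simple closed curve $e\subset P$ is null-homotopic in $W$, then $e$ cuts off a planar subsurface of $P$ whose other boundary curves are all null-homotopic in $W$.
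\end{lemma}

\begin{proof}
We may assume $J$ is connected. Form an $I$--bundle $\hat J$ by attaching a copy of $D^2\times I$ to each vertical boundary annulus of $J$ that is null-homotopic in $W$. The inclusion of $J$ extends to a map $\hat J\to W$.

Take a null-homotopy of $e$ transverse to the vertical boundary. Its outermost region maps into $J$, and the inner boundary curves of this region map to loops in the vertical annuli that are null-homotopic in $W$. Since $\pi_1(W)$ is torsion-free, these loops are null-homotopic in $\hat J$. Hence so is $e$. The horizontal boundary of $\hat J$ is $\pi_1$--injective, so $e$ bounds a disk in it. The part of $P$ in this disk that is adjacent to $e$ is the required subsurface.
\end{proof}

\begin{lemma}\label{Lthick}
Let $Q$ be a triangulated, connected, irreducible 3--manifold with non-empty incompressible boundary $R_-\sqcup R_+$, and let $g$ be an integer. One can construct a finite set of Heegaard splittings of $Q$ separating $R_-$ from $R_+$, with the following property. If $Q$ has a strongly irreducible splitting of genus $g'\le g$ separating $R_-$ from $R_+$, then the set contains a splitting of genus $g'$.
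\end{lemma}

\begin{proof}
Let $Q=V\cup_SW$ be strongly irreducible, of genus at most $g$, with $S$ almost normal. Call a region of a tetrahedron cut along $S$ \emph{parallel} if it is the product between two normal disks of the same type. The number of other regions is bounded. Let $Y\subset S$ be a regular neighborhood of the union of the pieces of $S$ that border a non-parallel region. This union has a bounded number of pieces, so the embedding $Y\subset Q$ belongs to a finite constructible list, up to isotopy.

On each side of $S$, the complement of a neighborhood of the non-parallel regions is an $I$--bundle whose horizontal boundary contains $S-Y$. So Lemma~\ref{Lbundle} applies, on both sides, to each component of $\overline{S-Y}$.

By strong irreducibility, $\partial Y$ does not contain meridians of both $V$ and $W$. By symmetry, suppose it contains no meridian of $V$. Let $W'\subset W$ be the compression body obtained from a collar of $S$ by attaching 2--handles along the meridians of $W$ in $\partial Y$ and filling in spheres. Put
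$$V_1=V\cup W',\qquad Z=\partial_-W',\qquad W_1=\overline{W-W'}.$$
Then $W_1$ is a union of compression bodies with $\partial_+W_1=Z$. By Lemma~\ref{Lbundle}, every meridian of $V$ meets $Y$, and every meridian of $W$ that misses $Y$ is null-homotopic in $W'$.

\emph{The surface $Z$ belongs to a finite constructible list}, up to homeomorphisms of $Q$ fixing $\partial Q$. To see this, compress $S$ just outside $Y$, so that each component of $Y$ lies in $Z$ or in a discarded sphere. Let $Y^*$ be the union of the components of $Y$ that lie in $Z$ and are not contained in a disk of $Z$.

We check that every compressing disk for $Z$ meets $Y^*$. If the boundary of such a disk misses $Y^*$, it can be isotoped off the rest of $Y$ and off the scars of the compressions. A disk in $W_1$ would then give a meridian of $W$ that misses $Y$ and is not null-homotopic in $W'$. If $W'$ is a collar, a disk in $V_1$ would give a meridian of $V$ that misses $Y$. If $W'$ is not a collar, then $V\cup_SW'$ is a strongly irreducible splitting of $V_1$. In that case $V_1$ is irreducible with incompressible boundary by \cite{CG}.

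A curve that is essential in $Z-Y^*$ is essential in $Z$. So $Z$ meets $N=\overline{Q-\eta(Y^*)}$ in an incompressible surface, with prescribed boundary and bounded topology. Cutting $N$ along this surface gives $V_1\sqcup W_1$, so $N$ is irreducible. Proposition~\ref{Ptwist}, applied to the components of $N$, now gives the list.

\emph{The pair $(V_1,S)$ belongs to a finite constructible list}, as an abstract pair together with the given triangulation of $R_-$. Let $G\subset V$ be a neighborhood of the non-parallel regions in $V$ and of the parallel regions in $V$ that meet $Y$. It is made of a bounded number of cells and contains $Y\cup R_-$. The rest of $V$ is an $I$--bundle attached to $G$ along its vertical boundary. The horizontal boundary of this bundle is a subsurface of $S$ with a bounded number of boundary curves, so its base has bounded topology. Hence $V$ has a triangulation of bounded size with $Y$ and $R_-$ as subcomplexes. We obtain $V_1$ by attaching handles along curves of $\partial Y$, and the claim follows.

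It remains to match the two lists. Give $R_-$ the boundary pattern dual to its triangulation, and give $Z$ the empty pattern. Then $V_1$ is a Haken manifold with boundary pattern, and the homeomorphism problem for such manifolds is solvable \cite[section 6.1]{Ma}. Consider each listed $Z$ that has a union of compression bodies on the side containing $R_+$, and a Haken manifold with pattern on the other side. Test whether that manifold is homeomorphic to a listed $V_1$, respecting the patterns. If so, a homeomorphism takes $S$ to a Heegaard surface of $Q$ of the same genus. Do the same with the roles of $R_-$ and $R_+$ exchanged. The splittings found in this way form the required set.
\end{proof}

\begin{proposition}\label{Phandle}
There is an algorithm to compute the handle number of an essential sutured manifold.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the sutured manifold. From a handle decomposition, find $k_1\ge h(\Gamma)$ with $k_1\geq 0$. To each suture glue $P\times I$, where $P$ has genus $k_1+1$ and one boundary circle. By Lemmas~\ref{Less} and~\ref{Lprod}, the resulting manifold $X$ is essential and $h(X)=h(\Gamma)$. We may assume that $X$ is connected and is not a product.

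The surfaces $F_i$ and $S_i$ of Theorem~\ref{Tthin} have bounded topology. By Proposition~\ref{Ptwist}, we can list the possibilities for $F_1\cup\dots\cup F_{n-1}$, up to homeomorphisms fixing $\partial X$. For each one, consider all ways of dividing it into ordered levels from $R_-$ to $R_+$. For each component $Q$ between consecutive levels, take the splittings given by Lemma~\ref{Lthick}, together with the trivial splitting if $Q$ is a product. Every choice gives a Morse function on $X$. By \eqref{Enu} and Theorem~\ref{Tthin}, some choice gives $\nu=h(X)$. So $h(X)$ is the least value of $\nu$ that occurs.
\end{proof}

\section{Splitting branched surfaces}\label{Ssplit}

Let $k$ be the number given by Lemma~\ref{Lbound}. Fix an admissible integral class $\xi$, and let $F$ be a level surface such that $X=M|F$ is essential and $h(X)=\MN(\xi)\le k$. Then $F$ is incompressible. No component of $F$ is a $\partial$--parallel annulus, since $\partial F$ is coherently oriented. So $F$ is $\partial$--incompressible, and we may isotope it to be normal. It is then fully carried by some $B\in\mathcal B_0$. All bounds and finite lists in this section are independent of $\xi$ and $F$.

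For a branched surface $B'$, let $\Lambda(B')$ be the graph formed by its branch locus and its boundary. Let $Y(B')$ be a regular neighborhood of $\Lambda(B')$ in $B'$.

\begin{lemma}\label{Lsplit}
One can split $B$ into an oriented branched surface $B'$ that fully carries $F$, respecting the transverse orientation, such that
\begin{enumerate}
\item $\Gamma_{B'}$ is essential and $h(\Gamma_{B'})\le\MN(\xi)$,
\item $R_\pm(\Gamma_{B'})$ has bounded topology and is $\pi_1$--injective in $M$,
\item up to isotopy, $Y(B')\subset M$ belongs to a finite constructible list.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a fibered neighborhood $N(F)\subset N(B)$ with $\partial_hN(B)\subset\partial N(F)$, and identify $X$ with $\overline{M-N(F)}$. Then $J=\overline{N(B)-N(F)}$ is an $I$--bundle in $X$. Call a component of $J$ \emph{coherent} if its fibers join $R_-$ to $R_+$. By the last remark of section~\ref{Spre}, every component that meets $\partial M$ is coherent. So is every component with closed base, because it is a component of $X$.

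Call a component of $J$ \emph{large} if it is coherent and either it meets $\partial M$, or its base is closed, or its base has genus greater than $k$. Call the other components \emph{small}. Let $N(B')$ be the union of $N(F)$ and the large components. This is a fibered neighborhood of a branched surface $B'$, obtained by splitting $B$ along the small components. The transverse orientation of $F$ orients the fibers of $N(B')$. The fibers in the sutures of $X$ are spanning arcs, so $B'$ is oriented. Put $\Gamma=\Gamma_{B'}$. It is $X$ with the large components removed.

Form $\hat X$ by gluing to each suture of $X$ a product whose base has genus $k+1$ and one boundary circle. Then $\hat X$ is essential by Lemma~\ref{Less}, and $h(\hat X)\le h(X)\le k$. The new products and the large components together form a product $P\times I$, and $\hat X=\Gamma\cup(P\times I)$. The closed components of $P$ correspond to product components of $\hat X$, which we discard. Every other component of $P$ has genus greater than $k$. So Lemmas~\ref{Less} and~\ref{Lprod} show that $\Gamma$ is essential and that
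$$h(\Gamma)=h(\hat X)\le h(X)=\MN(\xi).$$
They also show that $R_\pm(\Gamma)$ is $\pi_1$--injective in $R_\pm(\hat X)$, hence in $F$, hence in $M$.

Next we bound the small components. Let $v$ be the number of components of $\partial_vN(B)$. The vertical boundary of a small component is a non-empty union of annuli of $\partial_vN(B)$. So there are at most $v$ small components, and the base $\Sigma$ of each has at most $v$ boundary curves. If the component is coherent, then $\Sigma$ has genus at most $k$.

Suppose it is not coherent. Its horizontal boundary $\tilde\Sigma$ is a double cover of $\Sigma$ and lies entirely in $R_+$, say. Use rational coefficients. The kernel of $H_1(\tilde\Sigma)\to H_1(\Sigma)$ has dimension at least $-\chi(\Sigma)$, and it maps to zero in $H_1(X)$. The kernel of $H_1(\tilde\Sigma)\to H_1(R_+)$ is spanned by combinations of boundary curves, so it has dimension at most $2v$. The kernel of $H_1(R_+)\to H_1(X)$ is a quotient of $H_2(X,R_+)$. It has dimension at most $k$, because $X$ is built on $R_+$ with at most $k$ handles. Therefore
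$$-\chi(\Sigma)\le k+2v.$$
The surface $R_-(\Gamma)\cup R_+(\Gamma)$ is the union of $\partial_hN(B)$ and the horizontal boundaries of the small components. So it has bounded topology, which completes part 2.

Finally, $N(B')\cap\partial M=N(B)\cap\partial M$, and $\partial_vN(B')$ is a union of components of $\partial_vN(B)$. So each branch curve of $B'$ lies over a branch curve of $B$, covering it once. Over a double point of $B$, two branch curves of $B'$ either meet or pass one above the other, in the order they have in $N(B)$. The surface $Y(B')$ is a band along these curves and along $\partial B'$, transverse to the fibers. So it is determined up to isotopy by a set of components of $\partial_vN(B)$ and a set of double points of $B$. This proves part 3.
\end{proof}

We enlarge the list in part 3 so that it contains every union of components of each of its members. For a branched surface $B'$, put
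$$N'=\overline{M-\eta(\Lambda(B'))},\qquad S'=B'\cap N'.$$
Then $N'$ is connected, and $S'$ is a properly embedded surface in it, which is two-sided if $B'$ is oriented. Up to isotopy, $B'=Y(B')\cup S'$, and $N'|S'$ is homeomorphic to $\Gamma_{B'}$.

\begin{lemma}\label{Lincomp}
There is an oriented branched surface $B'$ that fully carries $F$, respecting the transverse orientation, and satisfies parts 1--3 of Lemma~\ref{Lsplit}, such that $N'$ is irreducible and $S'$ is incompressible in $N'$.
\end{lemma}

\begin{proof}
Among the oriented branched surfaces that fully carry $F$ in this way and satisfy parts 1--3, choose $B'$ so that $\Lambda(B')$ has as few components as possible. Put $\Gamma=\Gamma_{B'}$.

Suppose an essential curve $e$ of $S'$ bounds a compressing disk. Let $A=\pi^{-1}(e)$ be the vertical annulus over $e$ in $N(B')$. The two curves of $\partial A$ are null-homotopic in $M$. By part 2, they bound disks $d_\pm\subset R_\pm(\Gamma)$. Push the interiors of these disks slightly into $\Gamma$. Together with $A$ they form a sphere, which bounds a ball $E$.

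The surface $F$ meets $\partial E$ in parallel, coherently oriented circles. A component of $F\cap E$ separates $E$. If it had more than one boundary circle, then two consecutive ones would be oppositely oriented. So each component has one boundary circle, and it is a disk because $F$ is incompressible. Since $F$ contains no sphere, the disks $d_\pm$ lie on the same side of $A$ as these disks, so they lie in $E$. Thus $\Gamma\cap E$ consists of collars of $d_\pm$ and some entire components of $\Gamma$.

Now fiber $E$ as $D^2\times I$, extending the fibration of $A$, so that $F\cap E$ is horizontal. Then $N(B')\cup E$ is a fibered neighborhood of an oriented branched surface $B''$ that fully carries $F$. The sutured manifold $\Gamma_{B''}$ is isotopic to a union of components of $\Gamma$. The discarded components have non-negative handle number, so parts 1 and 2 hold for $B''$. The graph $\Lambda(B'')$ consists of the components of $\Lambda(B')$ outside $E$, so part 3 holds too.

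By our choice of $B'$, the ball $E$ misses $\Lambda(B')$. Then $B'\cap E$ is a subsurface of $S'$ covered by the disks of $F\cap E$. So it is a disk bounded by $e$, a contradiction. Hence $S'$ is incompressible. It has no sphere component, since $F$ has none. As $N'|S'\cong\Gamma$ is irreducible, so is $N'$.
\end{proof}

\section{Proof of the main theorem}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{T2}]
First suppose that $M$ is a closed Seifert fiber space. This can be recognized when $b_1(M)>0$, since $M$ is then Haken \cite{Ma}, and there is nothing to do when $b_1(M)=0$. Vertical tori separate, so every non-zero integral class is dual to a horizontal surface, and $b_1(M)=1$. A fiber of the resulting fibration over the circle, with its two orientations, is the required collection. We now assume that $M$ is not a closed Seifert fiber space. It is not a torus bundle either, since its tori separate.

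Let $\xi$ be an admissible integral class, with $F$ as in section~\ref{Ssplit} and $B'$ as in Lemma~\ref{Lincomp}. After an isotopy, $Y(B')$ is a member $Y$ of our finite list. It determines $N'$ and the curves $c=\partial S'$. The surface $S'$ is homeomorphic to a subsurface of $R_+(\Gamma_{B'})$ and has boundary $c$, so it has bounded topology. By Proposition~\ref{Ptwist}, a composition $\tau$ of twists and an isotopy, fixing $\partial N'$, takes $S'$ to a member $S''$ of a finite set constructed from $Y$.

Extend $\tau$ to $M$ by the identity. Then $\tau(B')=Y\cup S''$ is an oriented branched surface that fully carries $\tau(F)$. By Lemma~\ref{Lhom}, $\tau(F)$ is dual to $\xi$. So $\xi\in C(\tau(B'))$. The complement of $\tau(B')$ is homeomorphic to $\Gamma_{B'}$, so it is essential and has handle number at most $\MN(\xi)$. Lemma~\ref{Lform} gives equality.

The collection is therefore constructed as follows. For each listed $Y$ whose exterior is irreducible, and each $S''$ given by Proposition~\ref{Ptwist}, form $Y\cup S''$. Try all orientations of its fibers, and keep the non-empty oriented branched surfaces whose complements are essential.
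\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $B_1,\dots,B_m$ be the collection given by Theorem~\ref{T2}. Compute the cones $C_j=C(B_j)$. By Proposition~\ref{Phandle}, we can also compute the numbers $h_j=h(\Gamma_{B_j})$. We claim that every admissible class $\xi$ lies in some $C_j$, and that
\begin{equation}\label{Emin}
\MN(\xi)=\min\{h_j:\xi\in C_j\}.
\end{equation}
By Lemma~\ref{Lform}, all classes in $C_j$ are admissible and have $\MN\le h_j$. Both sides of \eqref{Emin} are invariant under positive scaling, so Theorem~\ref{T2} proves the claim for rational classes.

Take finitely many rational linear equations and inequalities that define the cones $C_j$. The corresponding hyperplanes divide $H^1(M;\R)$ into finitely many relatively open rational cones, and each $C_j$ is a union of some of these. Let $\xi$ be any admissible class, and let $C$ be the cone of the subdivision that contains it. Let $\omega$ be a Morse form in the class $\xi$ with $\MN(\xi)$ zeros.

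Choose closed forms that represent a basis of $H^1(M;\R)$ and vanish near the zeros of $\omega$. Adding a small combination of them to $\omega$ gives a Morse form with the same zeros. So all classes $\xi'$ near $\xi$ are admissible and have $\MN(\xi')\le\MN(\xi)$. Rational points are dense in $C$, so we may take such a $\xi'$ to be rational and in $C$. Then $\xi'\in C_j$ for some $j$ with $h_j=\MN(\xi')\le\MN(\xi)$. This $C_j$ contains all of $C$, and in particular $\xi$. This proves \eqref{Emin}.

The right side of \eqref{Emin} is constant on each cone of the subdivision, and it can be computed. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Clink}]
Every torus in $S^3$ separates, so Theorem~\ref{main} applies to the exterior of a non-split link. Normal surface theory divides any link $L$ into its non-split parts $L_1,\dots,L_r$. So it suffices to show that
$$\MN(L)=\MN(L_1)+\dots+\MN(L_r)+2(r-1).$$
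Let $M$ be the exterior of $L$. We use induction on $r$, and assume $r\geq2$.

Suppose $L$ is the split union of $L'$ and $L''$. Take optimal level surfaces for $L'$ and $L''$, and form the connected sum of Heegaard splittings of their complements. By \eqref{Enu} and Lemma~\ref{Llevel}, $\MN(L)\le\MN(L')+\MN(L'')+2$. It remains to find one such decomposition of $L$ for which the reverse inequality holds.

Start with a level surface $F$ that has $h(M|F)=\MN(L)$. Apply Operations~\ref{o1} and~\ref{o2} for as long as possible. As in the proof of Lemma~\ref{Llevel}, no component of $F$ now lies in a ball whose boundary misses $F$.

If $F$ has a sphere component, then this sphere splits $L$. Cut along it and cap off both sides. This adds a 0--handle and a 3--handle, and so lowers $\nu$ by $2$.

Otherwise $F$ is incompressible, and $M|F$ is reducible because $M$ is. By Haken's lemma \cite[Lemma 1.1]{CG}, some essential sphere in $M|F$ meets an optimal Heegaard surface in one circle. This sphere bounds no ball in $M$, so it splits $L$. Cutting along it and capping off again lowers $\nu$ by $2$, by \eqref{Enu}.

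In both cases we obtain level surfaces for the two sublinks $L'$ and $L''$. Lemma~\ref{Llevel} then gives $\MN(L')+\MN(L'')\le\MN(L)-2$.
\end{proof}

\end{document}
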